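# Arithmetree by deleting leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loday extended the addition and multiplication of natural numbers to groves, which are sets of planar trees. His proof rests on the structure theorems for free dendriform algebras and trialgebras. We show directly that membership in a sum or a product of groves can be tested by deleting leaves. The laws of his arithmetic then follow because deleting leaves in two stages is the same as deleting them at once. The proof treats binary and arbitrary planar trees together and uses no outside result.

## 1. Loday's theorem

A *tree* is either the single leaf $0$ or a graft $x_0\vee\dots\vee x_k$ of at least two trees, called its *branches*. It is *binary* if every graft in it has two branches. Put $1=0\vee0$. A tree of *degree* $n$ has leaves $0,\dots,n$, numbered from left to right. Mirror reflection is denoted by $\sigma$.

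Throughout, $X_n$ is either the set $Y_n$ of binary trees of degree $n$ (the *binary case*) or the set $T_n$ of all trees of degree $n$ (the *planar case*). A *grove* of degree $n$ is a nonempty subset of $X_n$. We identify a tree with the corresponding singleton, and write $\underline n=X_n$.

We recall the definitions of [L1]. Their values are a priori multisets of trees. Grafts and sums are extended to multisets term by term.

**Sums.** For $x=x_0\vee\dots\vee x_k$ and $y=y_0\vee\dots\vee y_l$, the *partial sums* are

$$
\begin{aligned}
x\dashv y&=x_0\vee\dots\vee x_{k-1}\vee(x_k+y),\\
x\vdash y&=(x+y_0)\vee y_1\vee\dots\vee y_l,\\
x\perp y&=x_0\vee\dots\vee x_{k-1}\vee(x_k+y_0)\vee y_1\vee\dots\vee y_l.
\end{aligned}\tag{1}
$$

In the planar case, $x+y$ is defined recursively as the union of these three, with $0$ neutral.

In the binary case there is no $\perp$, and
$$x+y=\{z: x/y\le z\le x\backslash y\}.$$
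Here $x/y$ is $y$ with its first leaf replaced by $x$, and $x\backslash y$ is $x$ with its last leaf replaced by $y$. The Tamari order $\le$ is generated by the rotations $(a\vee b)\vee c\to a\vee(b\vee c)$ of subtrees. It is antisymmetric because a rotation increases the total size of the right branches, summed over all vertices.

**Products.** An *expression* is a formula $e$ built from one variable and the partial sums. It is a *universal expression* for the tree $x$ if $e(1)=x$. Loday sets $x\times B=e(B)$, and defines $A\times B$ as the union of the $x\times B$ for $x\in A$. By convention, a product with a factor $0$ is $0$.

The main result of [L1], collected in its Summaries 6.7 and 12.7, is the following.

**Theorem 1 (Loday).** *In both cases:*

- **(a)** *Every tree $x\ne0$ has a universal expression, and $x\times B$ does not depend on its choice. Sums, partial sums and products of groves are groves; in particular, no tree is repeated.*
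- **(b)** *Addition is associative with neutral element $0$. Multiplication is associative with neutral element $1$.*
- **(c)** *$(A+B)\times C=A\times C+B\times C$, and likewise for each partial sum in positive degrees. Sums distribute over unions in both arguments, and products in the first.*
- **(d)** *$\sigma(A+B)=\sigma B+\sigma A$ and $\sigma(A\times B)=\sigma A\times\sigma B$.*
- **(e)** *The maps $n\mapsto\underline n$ and $A\mapsto\deg A$ preserve $+$ and $\times$, and $\deg\underline n=n$.*
- **(f)** *Discarding the non-binary trees carries planar sums and products to binary ones. (Here the empty set must be allowed as a value.)*
- **(g)** *Neither operation is commutative. In its second argument, $\times$ distributes over neither $+$ nor $\cup$.*

## 2. What is new, and earlier work

Let $S$ be a nonempty set of leaves of $z$. View $z$ as a bracketed word, erase the letters outside $S$, and then erase the superfluous brackets. Call the result the *restriction* $z|S$. Thus $z|S$ is the graft of the restrictions of those branches that meet $S$, where the graft of a single tree means that tree. In particular, restrictions of binary trees are binary.

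A tree is determined by the leaf sets of its subtrees. For $z|S$, these are the nonempty intersections of $S$ with the corresponding sets for $z$. Hence

$$(z|S)|R=z|R\qquad\text{for }\varnothing\ne R\subseteq S.\tag{2}$$

Leaves keep their names under restriction and are renumbered from $0$ when trees are compared. Write $z[a,b]=z|\{a,a+1,\dots,b\}$, and name the trees of degree $2$ as follows:
$$t_\dashv=0\vee1,\qquad t_\vdash=1\vee0,\qquad t_\perp=0\vee0\vee0.$$

**Theorem 2.** *Let $A\subseteq X_n$ and $B\subseteq X_m$. Then*
$$A+B=\{z\in X_{n+m}:\ z[0,n]\in A,\ z[n,n+m]\in B\}.\tag{S}$$
*If $n,m\ge1$ and $\circ$ is a partial sum, then*
$$A\circ B=\{z\in A+B:\ z|\{0,n,n+m\}=t_\circ\},\tag{S$'$}$$
$$A\times B=\{z\in X_{nm}:\ z|\{0,m,2m,\dots,nm\}\in A,\ \ z[(i-1)m,im]\in B\text{ for }1\le i\le n\}.\tag{P}$$
*These are equalities of multisets, so every multiplicity is one.*

For example, $z=(a(bc))(de)$ restricts to $(ac)e$, $a(bc)$ and $c(de)$. So $z\in t_\vdash\times t_\dashv$, in agreement with the entry $12\times21=2141$ of Loday's table.

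**Earlier proofs.** Loday proves closure under addition by an induction and a Catalan count in the binary case, and by deleting the last leaf in the planar case. He also imports three theorems:

- the agreement of the Tamari and recursive sums [LR1];
- the description of the free dendriform algebra [L2];
- the description of the free dendriform trialgebra [LR2].

Freeness is what makes his product well defined and associative. He suggests an inductive proof of binary associativity as an exercise.

The additive part has since been simplified. Leroux [Le] uses vector codes and lattices. Novelli and Thibon [NT] realize the partial sums by concatenation of words, taking the dimensions of the free trialgebra from [LR2]. The later accounts [BY, L3] state the multiplicative laws without proof. I know of no written proof of those laws that avoids freeness.

**Sources of the ideas.** Leaf deletions are the face maps of [L2, F]. Cutting a binary tree at a leaf is known to be dual to the sum; see [AS]. The restrictions in (P) are those of the Gerstenhaber–Voronov composition of simplicial cochains [GV]. Majumdar–Mukherjee [MM] and Yau [Y] applied them to trees in the cohomology of dialgebras and trialgebras.

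**The contribution** is the direct identification (P) of Loday's product, and the proof of Theorem 1 that it gives. This proof needs no counting, no linearization, no dendriform relations and no freeness theorem. The comparison with the Tamari order takes two paragraphs. Sections 3 and 4 contain the whole proof. The appendix, which they do not use, recovers the freeness theorems as well.

## 3. Proof of Theorem 2

For $x\in X_n$ and $y\in X_m$, let
$$F(x,y)=\{z\in X_{n+m}: z[0,n]=x,\ z[n,n+m]=y\}.$$
This set contains $x/y$ and $x\backslash y$, and $F(x,0)=F(0,x)=\{x\}$. For $n,m\ge1$ it is the disjoint union of the parts $F_\circ(x,y)$ on which $z|\{0,n,n+m\}=t_\circ$.

### Step 1. The sets $F$ satisfy the recursion (1)

Let $n,m\ge1$, and let $z=z_0\vee\dots\vee z_h$ have degree $n+m$. Let $z_j$ be the branch containing leaf $n$. Let $u$ and $v$ be the restrictions of $z_j$ to its leaves $\le n$ and $\ge n$, respectively. Then
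$$z[0,n]=z_0\vee\dots\vee z_{j-1}\vee u,\qquad z[n,n+m]=v\vee z_{j+1}\vee\dots\vee z_h.$$
The tree $z|\{0,n,n+m\}$ is $t_\dashv$ if $j=h$, is $t_\vdash$ if $j=0$, and is $t_\perp$ otherwise.

Now compare branches with $x$ and $y$. In these three cases, $z\in F(x,y)$ requires $(u,v)$ to be $(x_k,y)$, $(x,y_0)$ and $(x_k,y_0)$, respectively, and determines the other branches of $z$. We obtain

$$
\begin{aligned}
F_\dashv(x,y)&=x_0\vee\dots\vee x_{k-1}\vee F(x_k,y),\\
F_\vdash(x,y)&=F(x,y_0)\vee y_1\vee\dots\vee y_l,\\
F_\perp(x,y)&=x_0\vee\dots\vee x_{k-1}\vee F(x_k,y_0)\vee y_1\vee\dots\vee y_l,
\end{aligned}\tag{3}
$$

with the last line omitted in the binary case. For the inclusions $\supseteq$, note that a tree on the right has leaf $n$ in the branch taken from $F$, so the same computation applies.

In the planar case, (1), (3) and induction on $n+m$ give $x+y=F(x,y)$, without repetitions.

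### Step 2. In the binary case, $F(x,y)$ is the Tamari interval

A rotation $(a\vee b)\vee c\to a\vee(b\vee c)$ changes $z|S$ by a rotation if $S$ meets each of $a,b,c$. Otherwise it leaves $z|S$ unchanged. So restriction preserves the order. If $x/y\le z\le x\backslash y$, then $x\le z[0,n]\le x$ and $y\le z[n,n+m]\le y$, so $z\in F(x,y)$.

Conversely, let $z\in F(x,y)$, and walk from leaf $n$ to the root. Each vertex on the way attaches a subtree on the left or on the right. Suppose that a right attachment $c$ is immediately followed by a left attachment $a$. Then $z$ has a subtree $a\vee(b\vee c)$ with leaf $n$ in $b$. Replacing it by $(a\vee b)\vee c$ lowers $z$. The new tree is still in $F(x,y)$, because $[0,n]$ misses $c$ and $[n,n+m]$ misses $a$. Repeating this, we reach a tree of $F(x,y)$ in which all left attachments come first. Its leaves $0,\dots,n$ form a subtree, so it is $x/y$. Thus $x/y\le z$, and symmetrically $z\le x\backslash y$.

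We now have $x+y=F(x,y)$ in both cases, and therefore $x\circ y=F_\circ(x,y)$ by (1) and (3). These sets are nonempty, and they are disjoint for distinct pairs $(x,y)\in X_n\times X_m$. Taking unions proves (S) and (S′).

### Step 3. The product

First, universal expressions exist. By (1) we have $1\dashv x_i=0\vee x_i$, and then
$$x_0\vee\dots\vee x_k=x_0\vdash\big((1\dashv x_1)\perp\dots\perp(1\dashv x_k)\big).\tag{4}$$
Here the $\perp$'s are evaluated from left to right, and "$x_0\vdash$" or "$\dashv x_i$" is omitted when that branch is $0$. Induction on the degree gives an expression for every tree $x\neq0$.

Write $A\otimes B$ for the right side of (P). Let $A,B,C$ have positive degrees $n,m,p$. Clearly $1\otimes C=C$. Moreover,
$$(A\circ B)\otimes C=(A\otimes C)\circ(B\otimes C).\tag{5}$$
Indeed, by (S), (S′) and (2), each side consists of the $z\in X_{(n+m)p}$ such that

- $z|\{0,p,\dots,np\}\in A$;
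- $z|\{np,(n+1)p,\dots,(n+m)p\}\in B$;
- $z|\{0,np,(n+m)p\}=t_\circ$;
- $z[(i-1)p,ip]\in C$ for $1\le i\le n+m$.

By induction on the length of an expression $e$, it follows that
$$e(C)=e(1)\otimes C.$$
So every universal expression for $x$ gives the same value $x\times C=x\otimes C$. The sets $x\otimes C$ are disjoint for distinct $x\in X_n$, since $x$ is a fixed restriction of each of their members. Taking the union over $x\in A$ proves (P). ∎

## 4. Proof of Theorem 1

Let $A,B,C$ have degrees $n,m,p$. The identities involving products are immediate when one of these degrees is zero, so we assume positive degrees in those identities.

**(a)** Step 3 gives the existence of universal expressions and independence of the choice. Theorem 2 excludes repetitions. Sums and partial sums of groves were shown to be nonempty, and hence so is $x\times B=e(B)$.

**(b)** By (S) and (2), both $(A+B)+C$ and $A+(B+C)$ consist of the $z$ with
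$$z[0,n]\in A,\qquad z[n,n+m]\in B,\qquad z[n+m,n+m+p]\in C.$$
By (P) and (2), both $(A\times B)\times C$ and $A\times(B\times C)$ consist of the $z\in X_{nmp}$ such that

- the restriction to the multiples of $mp$ lies in $A$;
- the restriction to the multiples of $p$ in $[(i-1)mp,imp]$ lies in $B$, for $1\le i\le n$;
- $z[(j-1)p,jp]\in C$ for $1\le j\le nm$.

The claims about neutral elements follow from $X_0=\{0\}$ and $X_1=\{1\}$.

**(c)** For partial sums this is (5). For $+$, omit the condition involving $t_\circ$ from the proof of (5). Distributivity over unions can be read off from (S) and (P).

**(d)** Reflection commutes with restriction, provided the set of leaves is reflected too. It exchanges the roles of the two intervals in (S). In (P) it preserves the set of multiples of $m$ and permutes the blocks $[(i-1)m,im]$, which are all subject to the same condition.

**(e)** For $A=X_n$ and $B=X_m$, the conditions in (S) and (P) hold for every tree. So $\underline n+\underline m=\underline{n+m}$ and $\underline n\times\underline m=\underline{nm}$. The claims about degrees are clear.

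**(f)** Restrictions of a binary tree are binary. So a binary $z$ satisfies the conditions in (S) or (P) for $A,B$ exactly when it satisfies them for $A\cap Y_n$, $B\cap Y_m$.

**(g)** Put $\ell=t_\vdash$ and $r=t_\dashv$. The restriction $z[0,2]$ equals $\ell$ throughout the groves $\ell+r$, $r\times\ell$ and $\ell+\ell$. It equals $r$ throughout $r+\ell$ and $\ell\times r$. Since $\ell\times r\subseteq\ell\times(1+1)$, we get
$$\ell+r\ne r+\ell,\qquad \ell\times r\ne r\times\ell,\qquad \ell\times(1+1)\ne\ell\times1+\ell\times1.$$
Finally, $\ell\times(\ell\cup r)=(\ell\cup r)\vdash(\ell\cup r)$ contains $\ell\vdash r$. The trees of $\ell\vdash r$ have $z[0,2]\ne z[2,4]$, so they lie in neither $\ell\times\ell$ nor $\ell\times r$. ∎

## Appendix. Freeness as a by-product

Loday also records that universal expressions are unique modulo the dendriform relations [L1, 4.5 and 11.5]. This is a restatement of the freeness theorems of [L2, LR2]. We did not need it, but we include a proof for completeness. The spanning argument in its second half is the standard one.

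Let $M$ be the free module, over a commutative ring, on the trees other than $0$. Read a grove as the linear sum of its trees, and extend the partial sums bilinearly. Write $*$ for the linear sum of the partial operations. Consider the relations

$$
\begin{array}{ll}
R_1:\ (a\dashv b)\dashv c=a\dashv(b*c), & R_{12}:\ (a\perp b)\dashv c=a\perp(b\dashv c),\\
R_2:\ (a\vdash b)\dashv c=a\vdash(b\dashv c), & R_{13}:\ (a\dashv b)\perp c=a\perp(b\vdash c),\\
R_3:\ (a*b)\vdash c=a\vdash(b\vdash c), & R_{23}:\ (a\vdash b)\perp c=a\vdash(b\perp c),\\
& R_{123}:\ (a\perp b)\perp c=a\perp(b\perp c).
\end{array}
$$

In the binary case keep only the left column.

**Proposition.** *$M$ is the free algebra on the generator $1$ subject to these relations.*

*Proof.* Call an interval of leaves of $z$ *split* if it is not contained in one branch of $z$. By Step 1, the operations $\dashv,\vdash,\perp$ select the trees of a sum in which only the first, only the second, or both of the intervals in (S) are split.

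The union of two intervals with a common endpoint is split exactly when at least one of them is. Inside a split interval $I$, being split means the same in $z$ and in $z|I$. So, for trees $a,b,c$, both sides of $R_G$ consist of the trees of $a+b+c$ in which $G$ lists exactly the split ones among the three intervals. Thus $M$ satisfies the relations.

Let $D$ be the free algebra on a generator $g$ of degree one. Adjoin a symbol $\varepsilon$ of degree zero, neutral for $*$, with $\varepsilon\vdash a=a=a\dashv\varepsilon$ for $a\in D$. For $a_i\in D\cup\{\varepsilon\}$, imitate (4) by putting
$$[a_0,\dots,a_k]=a_0\vdash\big((g\dashv a_1)\perp\dots\perp(g\dashv a_k)\big),$$
where $k\ge1$, and $k=1$ in the binary case. The relations give

$$
\begin{aligned}
{}[a_0,\dots,a_k]\dashv b&=[a_0,\dots,a_k*b] &&(R_2,R_{12},R_1),\\
b\vdash[a_0,\dots,a_k]&=[b*a_0,\dots,a_k] &&(R_3),\\
[a_0,\dots,a_k]\perp[b_0,\dots,b_l]&=[a_0,\dots,a_k*b_0,\dots,b_l] &&(R_{13},\text{ the first line},R_{23},R_{123}).
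\end{aligned}
$$

So the brackets span a subalgebra containing $g=[\varepsilon,\varepsilon]$, and hence span $D$.

Put $d_0=\varepsilon$ and $d_x=[d_{x_0},\dots,d_{x_k}]$. By multilinearity and induction on the degree, the $d_x$ with $x\ne0$ span $D$. By (4), the morphism $D\to M$ with $g\mapsto1$ sends $d_x$ to the basis element $x$. It is therefore an isomorphism. ∎
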